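\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp Conformal Stability Estimates for the Dirichlet Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burenkov, Gol'dshtein and Ukhlov bounded the difference between the $n$-th Dirichlet eigenvalues of two plane domains by the $L^{1,2}$-distance between their Riemann mappings, assuming that the derivatives of these mappings lie in $L^p$ for some $p>2$. We remove this assumption and find the best power of the eigenvalue and, for every $n$, the best constant. We also show that the same distance controls the whole sequence $(\lambda_n^{-1/2})$ in $\ell^q$ for all $q>2$, and in a weak sense for $q=2$, again with the best constants. The proofs rest on extensions of the inequalities of Luttinger and P\'olya to multi-sheeted domains.
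\end{abstract}

\maketitle

\section{Introduction}

We study how far the eigenvalues of the problem
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad u\vert_{\partial\Omega}=0,
\]
can move when a plane domain $\Omega$ is deformed conformally. For an open set $\Omega\subset\C$ of finite area $|\Omega|$ we list these eigenvalues with multiplicity as $\lambda_1[\Omega]\le\lambda_2[\Omega]\le\dots$ and put
\[
\rho_n[\Omega]=\lambda_n[\Omega]^{-1/2},\qquad \rho[\Omega]=(\rho_n[\Omega])_{n\ge1}.
\]
For the unit disc $\D$ we have $\rho_1[\D]=1/j$, where $j=2.4048\dots$ is the first positive zero of the Bessel function $J_0$. Weyl's law gives $\rho_n[\D]\sim 1/(2\sqrt n)$. When two domains are compared we write
\[
c_n=\max\{\lambda_n^2[\Omega_1],\lambda_n^2[\Omega_2]\}.
\]

Lamberti and Lanza de Cristoforis \cite{LL} estimated $|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|$ for Lipschitz images of a fixed domain by the uniform distance between the gradients of the two mappings. Estimates for the whole spectrum by means of Schatten classes, under summability hypotheses on the eigenfunctions and their gradients, are due to Barbatis, Burenkov and Lamberti \cite{BBL}; see also \cite{BL}. The work closest to ours is that of Burenkov, Gol'dshtein and Ukhlov. For holomorphic $\varphi$ put $\|\varphi\mid L^{1,p}\|=\|\varphi'\mid L^p\|$, and let $G_{p,\tau}$ consist of the conformal (that is, injective holomorphic) mappings of $\D$ with $\|\varphi\mid L^{1,p}(\D)\|\le\tau$.

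\begin{thm}[\cite{BGU}]\label{old}
Let $2<p\le\infty$, $\varphi_1,\varphi_2\in G_{p,\tau}$ and $\Omega_k=\varphi_k(\D)$. Then, with a constant $B_{p,\tau}$ depending only on $p$ and $\tau$,
\begin{equation}\label{eq:old}
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le B_{p,\tau}\,c_n\,\|\varphi_1-\varphi_2\mid L^{1,2}(\D)\|,\qquad n\in\mathbb N.
\end{equation}
\end{thm}

Gol'dshtein, Pchelintsev and Ukhlov later made the constant explicit \cite{GPU1} and treated operators in divergence form \cite{GPU2}. These versions keep the higher integrability hypothesis and the factor $c_n$, and their constants blow up at the critical exponent. We know of no later improvement of \eqref{eq:old}. Our main result is the following.

\begin{thm}\label{main}
Let $\varphi_1,\varphi_2$ be conformal mappings of $\D$ onto domains $\Omega_1,\Omega_2$ of finite area, and let $d=\|\varphi_1-\varphi_2\mid L^{1,2}(\D)\|$. Then for every $n\in\mathbb N$
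\begin{equation}\label{eq:A}
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le\frac{2}{j\sqrt\pi}\,c_n^{3/4}\,d,
\end{equation}
for every $2<q\le\infty$
\begin{equation}\label{eq:B}
\|\rho[\Omega_1]-\rho[\Omega_2]\mid\ell^q\|\le\frac{\|\rho[\D]\mid\ell^q\|}{\sqrt\pi}\,d,
\end{equation}
and for every set $\mathcal N\subset\mathbb N$ with $N$ elements
\begin{equation}\label{eq:C}
\sum_{n\in\mathcal N}|\rho_n[\Omega_1]-\rho_n[\Omega_2]|\le\sqrt{\frac N\pi}\;d .
\end{equation}
\end{thm}

All three estimates are sharp, even within each class $G_{p,\tau}$ (Proposition \ref{sharp}). In \eqref{eq:A} neither the constant nor the exponent can be lowered for any single $n$. Inequality \eqref{eq:B} becomes an equality for concentric discs, and no such estimate holds for $q\le2$. In its endpoint substitute \eqref{eq:C}, the factor $1/\sqrt\pi$ is the best one independent of $N$.

Theorem \ref{main} needs no regularity of the domains, but it is also stronger than Theorem \ref{old} for smooth ones. It gives \eqref{eq:old} with $B_{p,\tau}$ replaced by $\tau/(j\sqrt{\pi n})$; see Remark \ref{compare}. For fixed domains the right-hand side of \eqref{eq:old} grows like $n^2$, and that of \eqref{eq:A} like $n^{3/2}$. From \eqref{eq:C} one gets
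\begin{equation}\label{eq:mean}
\frac1N\sum_{n=1}^N|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le\frac{2c_N^{3/4}}{\sqrt{\pi N}}\,d,
\end{equation}
where the right-hand side grows like $N$, as the eigenvalues themselves do. Theorem \ref{general} extends \eqref{eq:A} and \eqref{eq:B} to domains of any connectivity, and adds a sharp estimate by $\sup|\varphi_1-\varphi_2|$.

For $p>2$, the paper \cite{BGU} also bounds the variation of the eigenvalues by the $L^2$-norm of $|\varphi_1'|-|\varphi_2'|$, and by the square root of the measure variation
\[
\mathcal V=\iint_\D\big||\varphi_1'|^2-|\varphi_2'|^2\big|\,dxdy .
\]
Here too the hypothesis $p>2$ can be dropped, and so can the square root.

\begin{thm}\label{moduli}
Under the hypotheses of Theorem \ref{main}, for every $n\in\mathbb N$
\[
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le\min\Big\{2\sqrt{\tfrac{30}\pi}\,c_n^{3/4}\,\big\||\varphi_1'|-|\varphi_2'|\mid L^2(\D)\big\|,\ \tfrac{30}\pi\,c_n\mathcal V\Big\}.
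\]
\end{thm}

We do not claim that the numerical constants in Theorem \ref{moduli} are optimal.

As in \cite{BGU}, we transplant the problem to $\D$, where it becomes $-\Delta u=\lambda|\varphi'|^2u$. The numbers $\rho_n$ are the singular values of the operator $u\mapsto\varphi'u$, which depends linearly on $\varphi$. Their variation is therefore controlled by the spectrum of the weighted problem for the single function $\psi=\varphi_1-\varphi_2$. This function need not be injective, so that spectrum belongs to a multi-sheeted domain of area $d^2$. In Section 3 we extend Luttinger's inequality \cite{Lu} to such domains. For the first eigenvalue in the simply connected case this is a theorem of Nehari \cite{Ne}. In Section 4 we extend P\'olya's inequality, recently proved for simply connected plane domains by Tang and Wang \cite{TW}, using their unitary transport.

\section{The weighted eigenvalue problem}

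Let $U\subset\C$ be a domain of finite area, and let $H$ be the complex space $W_0^{1,2}(U)$ with the norm $\|\nabla u\mid L^2(U)\|$. For a continuous function $f$ on $U$ consider the operator
\[
T_f:H\to L^2(U),\qquad T_fu=fu .
\]
If it is compact, its singular values are
\begin{equation}\label{eq:maxmin}
s_n[f]=\sup_{\substack{L\subset C_0^\infty(U)\\ \dim L=n}}\ \min_{0\ne u\in L}\frac{\|fu\mid L^2(U)\|}{\|\nabla u\mid L^2(U)\|}.
\end{equation}
They depend only on $|f|$, and the numbers $s_n[f]^{-2}$ are the Dirichlet eigenvalues of $-\Delta u=\lambda|f|^2u$. We write $s[f]=(s_n[f])_{n\ge1}$.

We use the Lidskii--Mirsky inequality \cite{Mi,Ma}: if $T,T'$ are compact operators between two Hilbert spaces and $\mathcal N\subset\mathbb N$ has $N$ elements, then
\begin{equation}\label{eq:LM}
\sum_{n\in\mathcal N}|s_n(T)-s_n(T')|\le\sum_{n=1}^Ns_n(T-T').
\end{equation}
Since this is a weak majorization, it implies
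$\|s(T)-s(T')\mid\ell^q\|\le\|s(T-T')\mid\ell^q\|$ for $1\le q\le\infty$.

\begin{lem}\label{reduce}
Let $\varphi_k:U\to\Omega_k$, $k=1,2$, be conformal mappings onto domains of finite area, and let $\psi=\varphi_1-\varphi_2$. Then $T_{\varphi_k'}$ and $T_{\psi'}$ are compact, $s_n[\varphi_k']=\rho_n[\Omega_k]$, and
\[
\sum_{n\in\mathcal N}|\rho_n[\Omega_1]-\rho_n[\Omega_2]|\le\sum_{n=1}^Ns_n[\psi'],\qquad
\|\rho[\Omega_1]-\rho[\Omega_2]\mid\ell^q\|\le\|s[\psi']\mid\ell^q\| .
\]
\end{lem}

\begin{proof}
The map $u\mapsto u\circ\varphi_k^{-1}$ is unitary from $H$ onto $W_0^{1,2}(\Omega_k)$ with the gradient norm. The map $g\mapsto\varphi_k'\cdot(g\circ\varphi_k)$ is unitary from $L^2(\Omega_k)$ onto $L^2(U)$. They identify $T_{\varphi_k'}$ with the compact embedding $W_0^{1,2}(\Omega_k)\hookrightarrow L^2(\Omega_k)$, whose singular values are $\rho_n[\Omega_k]$. Now apply \eqref{eq:LM} to $T_{\varphi_1'}-T_{\varphi_2'}=T_{\psi'}$.
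\end{proof}

The next lemma is an instance of the classical ground state substitution.

\begin{lem}\label{ground}
{\rm(a)} If $\psi$ is holomorphic and non-constant on $U$ and $|\psi(U)|<\infty$, then $\|T_{\psi'}\|\le\rho_1[\psi(U)]$.

{\rm(b)} For $u\in W_0^{1,2}(\D)$,
\[
\iint_\D\frac{|u|^2}{(1-|z|^2)^2}\,dxdy\le\iint_\D|\nabla u|^2\,dxdy .
\]
\end{lem}

\begin{proof}
For smooth $v>0$ and $u\in C_0^\infty(U)$, integration by parts gives
\[
\iint_U\Big(|\nabla u|^2+\frac{\Delta v}{v}|u|^2\Big)dxdy=\iint_Uv^2|\nabla(u/v)|^2\,dxdy\ge0 .
\]
For (a) take $v=g\circ\psi$, where $g>0$ is the first eigenfunction of the domain $\psi(U)$. Then $-\Delta v/v=\lambda_1[\psi(U)]\,|\psi'|^2$. For (b) take $v=(1-|z|^2)^{1/2}$. Then $-\Delta v/v=(2-|z|^2)(1-|z|^2)^{-2}$. Both inequalities extend to $H$ by density.
\end{proof}

\section{The Luttinger inequality for holomorphic weights}

For an open set $E\subset\C$ of finite area let $Z_E(t)=\sum_ne^{-t\lambda_n[E]}$, with $Z_\emptyset=0$. Luttinger's inequality \cite{Lu,BLL} states that
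\begin{equation}\label{eq:Lu}
Z_E(t)\le Z_{E^*}(t),\qquad t>0,
\end{equation}
where $E^*$ is a disc of area $|E|$. The set $E$ need not be connected.

Let $\psi$ be holomorphic and non-constant on $U$, with
\[
A=\iint_U|\psi'|^2\,dxdy<\infty .
\]
Equip $X=\{z\in U:\psi'(z)\ne0\}$ with the metric $|\psi'|^2|dz|^2$ and its area measure $m$. Then $\psi:X\to\C$ is a local isometry. Let $\Delta_X$ be the Friedrichs extension of the Laplace--Beltrami operator from $C_0^\infty(X)$. Let $E_k$ be the set of points of $\C$ with at least $k$ preimages in $X$. These sets are open, and by change of variables
\begin{equation}\label{eq:area}
\sum_{k\ge1}|E_k|=A .
\end{equation}

\begin{lem}\label{valence}
For every $t>0$ we have $\tr e^{t\Delta_X}\le\sum_{k\ge1}Z_{E_k}(t)$.
\end{lem}

\begin{proof}
On any Riemannian manifold, complete or not, the semigroup of the Friedrichs Laplacian is the transition semigroup of Brownian motion killed at its explosion time; see \cite{Gr,Hs}. We normalize Brownian motion to have generator $\Delta$.

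A path in $\C$ starting at $\psi(z)$ has a unique maximal lift to $X$ starting at $z$. If this lift ceases to exist at a finite time, then it leaves every compact subset of $X$, since otherwise it could be continued. As $\psi$ is a local isometry, the maximal lift of plane Brownian motion is therefore Brownian motion on $X$ up to its explosion time.

Put $g_t(w)=(4\pi t)^{-1}e^{-|w|^2/4t}$, and let $\mathbb P_{a,b}$ be the law of the plane Brownian bridge from $a$ to $b$ in time $t$. For $z,\zeta\in X$ let $\mathcal L_{z,\zeta}$ be the set of paths $[0,t]\to\C$ which lift to a path in $X$ from $z$ to $\zeta$. Conditioning on the endpoint of the plane motion shows that the kernel of $e^{t\Delta_X}$ with respect to $m$ is
\[
g_t(\psi(z)-\psi(\zeta))\,\mathbb P_{\psi(z),\psi(\zeta)}(\mathcal L_{z,\zeta}).
\]
Similarly, the Dirichlet heat kernel of $E_k$ is $g_t(a-b)\,\mathbb P_{a,b}(\gamma\subset E_k)$. The trace of $e^{2t\Delta_X}$ is the squared Hilbert--Schmidt norm of $e^{t\Delta_X}$. Hence, by change of variables,
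\begin{equation}\label{eq:HS}
\tr e^{2t\Delta_X}=\int_\C\int_\C g_t(a-b)^2\sum_{\substack{z,\zeta\in X\\ \psi(z)=a,\ \psi(\zeta)=b}}\mathbb P_{a,b}(\mathcal L_{z,\zeta})^2\,da\,db ,
\end{equation}
where $da$ and $db$ denote area measure.

Let $\gamma,\tilde\gamma$ be independent bridges from $a$ to $b$. The sum in \eqref{eq:HS} is the expected number of pairs $(z,\zeta)$ for which both $\gamma$ and $\tilde\gamma$ belong to $\mathcal L_{z,\zeta}$. Suppose that there are at least $k$ such pairs. Then $\gamma$ has $k$ different lifts. Two lifts which agree at one time agree at all times, so every point of $\gamma$ has at least $k$ preimages. Thus $\gamma\subset E_k$, and likewise $\tilde\gamma\subset E_k$. It follows that the sum in \eqref{eq:HS} is at most $\sum_k\mathbb P_{a,b}(\gamma\subset E_k)^2$. Integrating, we obtain $\tr e^{2t\Delta_X}\le\sum_kZ_{E_k}(2t)$.
\end{proof}

\begin{thm}\label{luttinger}
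The operator $T_{\psi'}$ is compact. If $D$ is a disc of area $A$, then
\begin{equation}\label{eq:heat}
\sum_{n\ge1}\exp\big(-t\,s_n[\psi']^{-2}\big)\le Z_D(t),\qquad t>0 .
\end{equation}
Consequently, for $2<q\le\infty$,
\begin{equation}\label{eq:zeta}
\|s[\psi']\mid\ell^q\|\le\sqrt{A/\pi}\;\|\rho[\D]\mid\ell^q\| .
\end{equation}
\end{thm}

\begin{proof}
Fix $K$ and let $E$ be a union of disjoint discs with areas $|E_1|,\dots,|E_K|$. Using \eqref{eq:Lu} twice, and then \eqref{eq:area}, we get
\[
\sum_{k\le K}Z_{E_k}(t)\le Z_E(t)\le Z_{E^*}(t)\le Z_D(t).
\]
By Lemma \ref{valence}, $\tr e^{t\Delta_X}\le Z_D(t)$. So $-\Delta_X$ has discrete spectrum $\mu_1\le\mu_2\le\dots$, and letting $t\to\infty$ gives $\mu_1\ge\lambda_1[D]>0$.

The quadratic form of $-\Delta_X$ is the Euclidean Dirichlet integral. The zeros of $\psi'$ are isolated and points have zero capacity, so $C_0^\infty(X)$ is dense in $H$. Since $\mu_1>0$, the form domain is $H$. Multiplication by $\psi'$ is unitary from $L^2(X,m)$ onto $L^2(U)$. Hence $T_{\psi'}$ is compact and $s_n[\psi']=\mu_n^{-1/2}$. This proves \eqref{eq:heat}, and \eqref{eq:zeta} for $q=\infty$. For finite $q$, multiply \eqref{eq:heat} by $t^{q/2-1}/\Gamma(q/2)$ and integrate over $t>0$.
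\end{proof}

\section{The P\'olya inequality for holomorphic weights}

In this section $U=\D$ and $\partial=\frac12(\partial_x-i\partial_y)$. Tang and Wang \cite{TW} proved that $|\Omega|\lambda_n[\Omega]>4\pi n$ for bounded simply connected plane domains. We take three ideas from them: the transport built from the unilateral shift, the positivity and trace of its radial generator, and the counting of eigenphases. The next two lemmas are versions of their arguments, proved here in the form that we need.

In \cite{TW} the transport is linked to the spectrum through the Dirichlet-to-Neumann map and the density of Herglotz waves. Such waves cannot distinguish the sheets of a multi-sheeted domain. In Theorem \ref{polya} we replace that step by inserting trial functions into the transport equation.

For $0<\beta<2\pi$ let $I_\beta=\{e^{i\theta}:\beta<\theta<2\pi\}$. Let $\mathcal K$ be a separable Hilbert space.

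\begin{lem}\label{phase}
Let $L_r$, $0\le r\le1$, be non-negative trace class operators on $\mathcal K$, continuous in the trace norm, and let $\partial_rV_r=iL_rV_r$, $V_0=I$. If $V_1$ has $n$ orthonormal eigenvectors with eigenvalues in $I_\beta$, then $n\beta\le\int_0^1\tr L_r\,dr$.
\end{lem}

\begin{proof}
For a unitary matrix $V$ let $\Theta(V)$ be the sum of the arguments of its eigenvalues, taken in $[0,2\pi)$. If $L\ge0$ is a matrix, then
\begin{equation}\label{eq:Theta}
\Theta(e^{iL}V)\le\Theta(V)+\tr L .
\end{equation}
Indeed, by Rellich's theorem \cite[Chapter II]{Ka}, the analytic unitary family $e^{itL}V$, $t\in\mathbb R$, has analytic eigenvalues $e^{i\theta_l(t)}$ and analytic orthonormal eigenvectors $v_l(t)$. Choose $\theta_l(0)\in[0,2\pi)$. Since $\theta_l'=\langle Lv_l,v_l\rangle\ge0$, the numbers $\theta_l(1)$ are non-negative and have sum $\Theta(V)+\tr L$. Reducing them modulo $2\pi$ does not increase this sum.

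Now approximate $L_r$, uniformly in the trace norm, by a step function $\tilde L_r\ge0$ whose values have ranges in one finite-dimensional subspace $\mathcal K_0$. The corresponding solution satisfies $\|\tilde V_1-V_1\|\le\sup_r\|\tilde L_r-L_r\|$ and is the identity on $\mathcal K_0^\perp$. Let $\chi$ be a continuous function on the unit circle, supported in $I_\beta$ and equal to $1$ at the $n$ given eigenvalues. For a good enough approximation $\|\chi(\tilde V_1)-\chi(V_1)\|<1$, so $\chi(\tilde V_1)$ has rank at least $n$. Thus $\tilde V_1|_{\mathcal K_0}$ has at least $n$ eigenvalues in $I_\beta$. Repeated use of \eqref{eq:Theta} gives $n\beta\le\int_0^1\tr\tilde L_r\,dr$, and we pass to the limit.
\end{proof}

Let $B$ be a smooth function on $\overline\D$ whose values are bounded operators on $\mathcal K$. In polar coordinates write
\[
\omega=B\,d\bar z-B^*dz=a\,dr+b\,d\theta .
\]
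The operators $a,b$ are skew-adjoint, and $b(0,\theta)=0$. Put
\[
R=B^*B-BB^*-\partial B-(\partial B)^* .
\]
Then $d\omega+\omega\wedge\omega=-R\,dz\wedge d\bar z=2iR\,dx\wedge dy$, that is,
\begin{equation}\label{eq:curv}
\partial_rb-\partial_\theta a+ab-ba=2irR .
\end{equation}
Define the unitary boundary transport $W(\theta)$ by $W'=Wb(1,\theta)$, $W(0)=I$.

\begin{lem}\label{holonomy}
Suppose that the operators $R(z)$ are non-negative and have ranges in one finite-dimensional subspace. If $W(2\pi)$ has $n$ orthonormal eigenvectors with eigenvalues in $I_\beta$, then
\[
n\beta\le2\iint_\D\tr R\,dxdy .
\]
\end{lem}

\begin{proof}
Define unitary operators $Y(r,\theta)$ on $[0,1]\times[0,2\pi]$ by
\[
Y(0,0)=I,\qquad\partial_rY(r,0)=Y(r,0)a(r,0),\qquad\partial_\theta Y=Yb .
\]
The function $F=(\partial_rY-Ya)Y^*$ vanishes for $\theta=0$, and \eqref{eq:curv} gives $\partial_\theta F=2irYRY^*$. Put $V_r=Y(r,2\pi)Y(r,0)^*$. Since $a(r,2\pi)=a(r,0)$,
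\[
\partial_rV_r=F(r,2\pi)V_r=iL_rV_r,\qquad L_r=2r\int_0^{2\pi}YRY^*\,d\theta\ge0 .
\]
Here $V_0=I$, the family $L_r$ is continuous in the trace norm, and $\int_0^1\tr L_r\,dr=2\iint_\D\tr R\,dxdy$. Finally $V_1=Y(1,0)W(2\pi)Y(1,0)^*$, so Lemma \ref{phase} applies.
\end{proof}

\begin{thm}\label{polya}
For every holomorphic $f\in L^2(\D)$ and every $n\in\mathbb N$,
\[
s_n[f]\le\frac{\|f\mid L^2(\D)\|}{\sqrt{4\pi n}} .
\]
\end{thm}

\begin{proof}
By \eqref{eq:zeta} with $q=\infty$, the operator $T_f$ depends norm continuously on the holomorphic function $f\in L^2(\D)$. So we may assume that $f$ is a polynomial. By homogeneity it suffices to prove that
\begin{equation}\label{eq:goal}
s_n[f]>\tfrac12\quad\text{implies}\quad\iint_\D|f|^2\,dxdy\ge\pi n .
\end{equation}

For $g\in C_0^\infty(\D)$ we have $\|\partial g\mid L^2\|=\frac12\|\nabla g\mid L^2\|$. If $s_n[f]>\frac12$, then \eqref{eq:maxmin} provides a row $u=(u_1,\dots,u_n)$ of functions in $C_0^\infty(\D)$ such that the Hermitian $n\times n$ matrix function
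\[
Q=|f|^2u^*u-(\partial u)^*\partial u
\]
has a positive definite integral. Choose $\delta>0$ so that
\[
Q_0=\iint_\D(Q-\delta I)\,dxdy
\]
is still positive definite. Let $M$ be a smooth matrix function on $\overline\D$ with $\partial M=\frac12(Q-\delta I)$. For example, take $M=\frac1{2\pi\bar z}*Q-\frac12\delta zI$.

Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$ and let $Se_k=e_{k+1}$. Then $S^*S=I$, $SS^*=I-e_0e_0^*$ and $S^*e_0=0$. On $\mathcal K=\C^n\oplus\ell^2$ put, for small $\e>0$,
\[
B=\begin{pmatrix}\e^2M&0\\ \e\bar f\,e_0u&\bar fS\end{pmatrix}.
\]
Since $\partial\bar f=0$, direct multiplication shows that $R$ vanishes on $e_1,e_2,\dots$ and acts on $\C^n\oplus\C e_0$ by the matrix
\[
R=\begin{pmatrix}R_{11}&-\e fv^*\\ -\e\bar fv&(1-\e^2|u|^2)|f|^2\end{pmatrix},
\]
where
\[
v=\partial u+\e^2uM^*,\qquad R_{11}=\e^2\big((\partial u)^*\partial u+\delta I\big)+\e^4(M^*M-MM^*).
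\]
The quadratic form of $R$ at $(\xi,\eta)\in\C^n\oplus\C$ satisfies
\begin{multline*}
\langle R_{11}\xi,\xi\rangle-2\e\operatorname{Re}\big(v\xi\,\overline{f\eta}\big)+(1-\e^2|u|^2)|f\eta|^2\\
\ge\langle R_{11}\xi,\xi\rangle-\frac{\e^2|v\xi|^2}{1-\e^2|u|^2}\ge\e^2(\delta-C\e^2)|\xi|^2,
\end{multline*}
with $C$ independent of $z$ and of small $\e$. Hence $R\ge0$ for small $\e$. Also $\tr R=|f|^2+O(\e^2)$, uniformly on $\overline\D$.

On $\partial\D$ we have $u=0$, so $W$ is block diagonal. By Stokes' formula, the block of $W(2\pi)$ acting on $\C^n$ is
\[
I+\e^2\oint_{\partial\D}(M\,d\bar z-M^*dz)+O(\e^4)=I-2i\e^2Q_0+O(\e^4).
\]
This matrix is unitary and tends to $I$. For small $\e$ its eigenvalues have negative imaginary parts, because $Q_0$ is positive definite. So, given $\beta<2\pi$, all $n$ of them lie in $I_\beta$ when $\e$ is small. Lemma \ref{holonomy} yields
\[
n\beta\le2\iint_\D|f|^2\,dxdy+O(\e^2).
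\]
Letting $\e\to0$ and then $\beta\to2\pi$ proves \eqref{eq:goal}.
\end{proof}

\section{The sharp $L^{1,2}$-seminorm estimates}

We can now prove the main result in a more general form, which contains Theorem \ref{main}.

\begin{thm}\label{general}
Let $U\subset\C$ be any domain and let $\varphi_k:U\to\Omega_k$, $k=1,2$, be conformal mappings onto domains of finite area. Put $\psi=\varphi_1-\varphi_2$ and $d=\|\psi'\mid L^2(U)\|$. Then \eqref{eq:A} and \eqref{eq:B} hold, and for every $n\in\mathbb N$
\begin{equation}\label{eq:sup}
|\rho_n[\Omega_1]-\rho_n[\Omega_2]|\le\frac1j\min\Big\{\sup_U|\psi|,\ \sqrt{|\psi(U)|/\pi}\Big\}.
\end{equation}
If $U=\D$, then \eqref{eq:C} and \eqref{eq:mean} hold as well.
\end{thm}

\begin{proof}
The assertions are invariant under a conformal change of variable in $U$, so we may assume $|U|<\infty$. They are trivial if $\psi$ is constant.

Lemma \ref{reduce} and Theorem \ref{luttinger} give \eqref{eq:B}. The mean value theorem for $\rho\mapsto\rho^{-2}$ gives
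\begin{equation}\label{eq:mvt}
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le2c_n^{3/4}|\rho_n[\Omega_1]-\rho_n[\Omega_2]| ,
\end{equation}
so \eqref{eq:A} follows from \eqref{eq:B} with $q=\infty$.

By Lemmas \ref{reduce} and \ref{ground}(a), the left-hand side of \eqref{eq:sup} is at most $\rho_1[\psi(U)]$. Now use the Faber--Krahn inequality and $|\psi(U)|\le\pi\sup|\psi|^2$.

For $U=\D$, Lemma \ref{reduce}, Theorem \ref{polya} and $\sum_{n\le N}n^{-1/2}\le2\sqrt N$ give \eqref{eq:C}. Together with \eqref{eq:mvt} this gives \eqref{eq:mean}.
\end{proof}

\begin{rem}\label{compare}
Let $\varphi_1,\varphi_2\in G_{p,\tau}$. By Theorem \ref{polya} and H\"older's inequality, $c_n^{-1/4}\le\rho_n[\Omega_1]\le\tau/(2\sqrt n)$. So \eqref{eq:A} implies \eqref{eq:old} with the constant $\tau/(j\sqrt{\pi n})$.

The coefficient of $d$ obtained in \cite{BGU,GPU1} is
\[
c_nC_p^2\big(\|\varphi_1'\mid L^p(\D)\|+\|\varphi_2'\mid L^p(\D)\|\big),
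\]
where $C_p$ is the norm of the embedding of $H$ into $L^{4p/(p-2)}(\D)$. H\"older's inequality gives $C_p^2\ge j^{-2}\pi^{-1/2-1/p}$. Together with the Faber--Krahn inequality it also gives $\|\varphi_k'\mid L^p(\D)\|\ge j\pi^{1/p}c_n^{-1/4}$. Hence this coefficient is never smaller than the one in \eqref{eq:A}.
\end{rem}

\begin{prop}\label{sharp}
Fix $2<p\le\infty$ and $\tau>0$, and consider only mappings in $G_{p,\tau}$.

{\rm(a)} Equality is attained in \eqref{eq:B} with $d>0$, and for $q\le2$ its left-hand side can be infinite. In \eqref{eq:C}, $1/\sqrt\pi$ cannot be replaced by a smaller number independent of $N$.

{\rm(b)} For each fixed $n$, the constant $2/(j\sqrt\pi)$ in \eqref{eq:A} and the constant $1/j$ in \eqref{eq:sup} are the best possible. With an exponent smaller than $3/4$, inequality \eqref{eq:A} fails for every constant.
\end{prop}

\begin{proof}
Take $\varphi_1(z)=2\sigma z$ and $\varphi_2(z)=\sigma z$ with small $\sigma>0$. Then $d=\sigma\sqrt\pi$ and $\rho[\Omega_1]-\rho[\Omega_2]=\sigma\rho[\D]$. Since $\rho_n[\D]\sim1/(2\sqrt n)$, this proves (a). As $\sigma\to0$, the left-hand side of \eqref{eq:A} is of order $\sigma^{-2}$, while $c_n^\alpha d$ is of order $\sigma^{1-4\alpha}$. So $\alpha\ge3/4$ is necessary.

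It remains to treat the constants in (b). Both inequalities are invariant under multiplication of $\varphi_1,\varphi_2$ by a common factor, so we may use any conformal mappings with bounded derivatives. If $\varphi$ is conformal in a neighbourhood of $\overline\D$, then so is $\varphi_t(z)=\varphi(z)+tz$ for small real $t$. For the pair $\varphi_t,\varphi$ we have $\psi(z)=tz$ and $d=|t|\sqrt\pi$, and \eqref{eq:mvt} is asymptotically an equality as $t\to0$. It therefore suffices to find such $\varphi$ for which
\begin{equation}\label{eq:der}
\frac{d}{dt}\rho_n[\varphi_t(\D)]\Big|_{t=0}
\end{equation}
exists and is arbitrarily close to $1/j$. For $n=1$ take $\varphi(z)=z$.

Let $n\ge2$. By scaling a rectangle with simple spectrum, choose $P=(1,1+l)\times(-h,h)$ with $\lambda_{n-1}[P]<j^2<\lambda_n[P]$. The $n$-th eigenvalue of the disjoint union $O=\D\cup P$ is $j^2$ and is simple. Its normalized eigenfunction $g$ is the first eigenfunction of $\D$, extended by zero. The domains
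\[
O_\e=\D\cup\big((1-\e,1+l)\times(-h,h)\big),\qquad0<\e<1,
\]
are star-shaped. Let $F_\e:\D\to O_\e$ be the Riemann mapping with $F_\e(0)=0$, $F_\e'(0)>0$. By Carath\'eodory's kernel theorem \cite{Po}, $F_\e(z)\to z$ locally uniformly as $\e\to0$. Put $\varphi^\e(z)=F_\e(r_\e z)$ and $\Omega^\e=\varphi^\e(\D)$. Here $r_\e\in(1-\e,1)$ is chosen so that $\Omega^\e$ contains all points of $O$ at distance at least $\e$ from $\partial O$.

Every function in $C_0^\infty(O)$ is supported in $\Omega^\e$ for small $\e$, so $\limsup\lambda_i[\Omega^\e]\le\lambda_i[O]$ for each $i$. Extend real orthonormal eigenfunctions of $\Omega^\e$ by zero. Along subsequences they converge weakly in $W^{1,2}(\C)$ and strongly in $L^2(\C)$. The limits are orthonormal and vanish almost everywhere outside $O$. Since $\overline\D$ and $\overline P$ meet in one point only, the limits have zero traces on $\partial\D$ and $\partial P$. They thus belong to $W_0^{1,2}(O)$, and testing with $C_0^\infty(O)$ shows that they are eigenfunctions of $O$. Hence $\lambda_i[\Omega^\e]\to\lambda_i[O]$ for each $i$. In particular $\lambda_n[\Omega^\e]$ is simple for small $\e$. Its normalized eigenfunction $g^\e$, with a suitable sign, tends to $g$ in $L^2$. By interior elliptic estimates the convergence is locally uniform in $\D$.

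Put $w^\e=g^\e\circ\varphi^\e$, $f^\e=(\varphi^\e)'$ and $\rho=\rho_n[\Omega^\e]$. The operator $T_{f^\e}^*T_{f^\e}$ has the simple eigenvalue $\rho^2$, with unit eigenvector $\rho w^\e\in H$. First order perturbation theory for $T_{f^\e+t}^*T_{f^\e+t}$ shows that, for $\varphi=\varphi^\e$, the derivative \eqref{eq:der} equals
\[
\rho_n[\Omega^\e]\,\operatorname{Re}\iint_\D f^\e(w^\e)^2\,dxdy .
\]
The integrand tends to $g^2$ pointwise. It is bounded in $L^{4/3}(\D)$, because $\|f^\e w^\e\mid L^2(\D)\|=1$ and $w^\e$ is bounded in $H$, hence in $L^4(\D)$. So the integral tends to $1$, and the derivative tends to $1/j$.
\end{proof}

\section{On estimates by the measure variation}

The function $|\varphi_1'|-|\varphi_2'|$ is not holomorphic, so Sections 3 and 4 do not apply to it. We use a pointwise bound instead.

\begin{lem}\label{koebe}
Let $\varphi_1,\varphi_2$ be conformal mappings of $\D$, let $\alpha\in\{1,2\}$, and put $\Phi=\big||\varphi_1'|^\alpha-|\varphi_2'|^\alpha\big|^{2/\alpha}$. Then
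\[
(1-|z_0|^2)^2\,\Phi(z_0)\le\frac{30}\pi\iint_\D\Phi\,dxdy,\qquad z_0\in\D .
\]
\end{lem}

\begin{proof}
Composing both mappings with an automorphism of $\D$, we may assume $z_0=0$. The function $h=\log|\varphi_1'/\varphi_2'|$ is harmonic, and
\[
|\varphi_1'|^\alpha-|\varphi_2'|^\alpha=h\,\Lambda,\qquad\Lambda=\alpha\int_0^1|\varphi_1'|^{\alpha s}|\varphi_2'|^{\alpha(1-s)}\,ds .
\]
Koebe's distortion theorem \cite{Po} states that $|\varphi_k'(z)|\ge\kappa(|z|)|\varphi_k'(0)|$, where $\kappa(r)=(1-r)(1+r)^{-3}$. Hence $\Lambda(z)\ge\kappa(|z|)^\alpha\Lambda(0)$. Since $|h|^{2/\alpha}$ is subharmonic, integration over circles gives
\[
\iint_\D\Phi\,dxdy\ge2\pi\,\Phi(0)\int_0^1\kappa(r)^2r\,dr .
\]
The substitution $s=(1-r)/(1+r)$ turns the last integral into $\frac18\int_0^1s^2(1-s^2)\,ds=\frac1{60}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
The operator $T^{(k)}=T_{|\varphi_k'|}$ has singular values $\rho_n[\Omega_k]$. By \eqref{eq:LM} with $N=1$ and Lemma \ref{ground}(b),
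\[
|\rho_n[\Omega_1]-\rho_n[\Omega_2]|\le\|T^{(1)}-T^{(2)}\|\le\sup_\D\,(1-|z|^2)\big||\varphi_1'|-|\varphi_2'|\big| .
\]
Lemma \ref{koebe} with $\alpha=1$ and \eqref{eq:mvt} give the first bound. The operator $T^{(k)*}T^{(k)}$ has eigenvalues $1/\lambda_n[\Omega_k]$ and quadratic form $\iint_\D|\varphi_k'|^2|u|^2\,dxdy$. So, in the same way,
\[
\Big|\frac1{\lambda_n[\Omega_1]}-\frac1{\lambda_n[\Omega_2]}\Big|\le\sup_\D\,(1-|z|^2)^2\big||\varphi_1'|^2-|\varphi_2'|^2\big|\le\frac{30}\pi\,\mathcal V,
\]
by Lemma \ref{koebe} with $\alpha=2$. Multiplying by $\lambda_n[\Omega_1]\lambda_n[\Omega_2]\le c_n$ gives the second bound.
\end{proof}

\section{Quasidiscs and irregular domains}

For $K$-quasidiscs, the estimate of \cite[Section 5]{BGU} has a constant which tends to infinity with $K$. By Theorem \ref{main}, no dependence on $K$ is needed. The theorem also covers domains that are not the image of any mapping in any class $G_{p,\tau}$. Examples are bounded spirals of infinite geodesic diameter and unbounded domains of finite area. For all of them it gives a rate of spectral approximation by domains with analytic boundary.

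\begin{cor}
Let $\varphi$ map $\D$ conformally onto a domain $\Omega$ of finite area, and let $\Omega_r=\varphi(r\D)$, $0<r<1$. Then for $2<q\le\infty$
\[
\|\rho[\Omega]-\rho[\Omega_r]\mid\ell^q\|\le\|\rho[\D]\mid\ell^q\|\,\sqrt{|\Omega\setminus\Omega_r|/\pi}\, .
\]
\end{cor}

\begin{proof}
Write $\varphi(z)=\sum a_kz^k$ and apply \eqref{eq:B} to $\varphi(z)$ and $\varphi(rz)$. For this pair
\[
d^2=\pi\sum_{k\ge1}k|a_k|^2(1-r^k)^2\le\pi\sum_{k\ge1}k|a_k|^2(1-r^{2k})=|\Omega\setminus\Omega_r| .\qedhere
\]
\end{proof}

\end{document}
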